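\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\err}{\mathrm{err}}

\title[Exact decay of non-cutoff Boltzmann shocks]{Exact decay rates of shock profiles for the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wynter has constructed weak shock profiles for the Boltzmann equation with long-range hard potentials, leaving open their sign and their decay. We show that these profiles are positive and smooth, and we determine how fast they approach the upstream state. For a kernel with kinetic exponent $\gamma$ and angular singularity of order $2s$, where $\gamma+2s<1$, the distance to the upstream Maxwellian is $\exp(-(\Lambda+o(1))|x|^{2/(3-\gamma-2s)})$. The constant $\Lambda$ is given explicitly by the kernel, the upstream state, and the temperature of the Gaussian velocity tail of the profile. The same asymptotics hold for every smooth nonnegative profile with Gaussian decay, at any Mach number and for soft as well as hard potentials. The proof uses Maxwellian barriers governed by a Hamilton--Jacobi equation.
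\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the compressible Euler equations, a planar shock in a monatomic gas is a jump between two states $(\rho_\pm,u_\pm,T_\pm)$ of density, velocity and temperature. We work in the frame of the shock, with the gas entering from $x=-\infty$. The Rankine--Hugoniot conditions then say that the fluxes
\[
\rho u,\qquad \rho(u^2+T),\qquad \rho u(u^2+5T)
\]
agree on the two sides. If the upstream Mach number $u_-/\sqrt{5T_-/3}$ exceeds $1$, they determine exactly one other state, and it satisfies $0<u_+<\sqrt{5T_+/3}$ and $T_+>T_-$.

Kinetic theory replaces the jump by a solution $F(x,v)$ on $\RR\times\RR^3$ of
\begin{equation}\label{BE}
v_1\p_xF=Q(F,F),\qquad \lim_{x\to\pm\infty}F=M_\pm:=\frac{\rho_\pm}{(2\pi T_\pm)^{3/2}}e^{-|v-u_\pm e_1|^2/2T_\pm}.
\end{equation}
The collision operator is
\[
Q(f_1,f_2)(v)=\int_{\RR^3}\int_{\mathbb S^2}B\,\big[f_1(v_*')f_2(v')-f_1(v_*)f_2(v)\big]\dd\sigma\dd v_*,
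\]
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad \cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}.
\]
Viscous shocks reach their end states exponentially fast. With long-range forces, however, the mean free path of a molecule grows with its speed, and rare fast molecules from the hot side can travel far upstream. In this work we compute the size of this precursor.

\medskip
\noindent\textbf{The collision kernel.} The following hypotheses are in force throughout.
\begin{itemize}
\item The kernel is $B=|v-v_*|^\gamma b(\cos\theta)$ with $-3<\gamma\le1$, and $b$ vanishes for $\theta>\pi/2$.
\item For some $s\in(0,1)$, the function $\theta^{1+2s}b(\cos\theta)\sin\theta$ lies between two positive constants on $(0,\pi/2]$.
\item This function has a limit $b_0$ as $\theta\to0$.
\end{itemize}
We set
\[
\kappa=\gamma+2s,\qquad m=\max\Big(\frac{1-\kappa}2,0\Big),\qquad \beta=\frac1{1+m},\qquad c_s=\frac{\pi b_0\,\Gamma(1-s)}{8^s\,s}.
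\]
Thus $\beta=2/(3-\gamma-2s)$ when $\kappa<1$. The repulsive potential $r^{1-n}$ satisfies the hypotheses for every $n>2$, with $s=1/(n-1)$ and $\gamma=1-4s$ \cite{Cer}. For it, $\kappa<1$, $m=s$ and $\beta=1-1/n$.

We call a solution of \eqref{BE} a \emph{regular profile} if it is smooth, each of its derivatives is bounded, and $0\le F\le Ce^{-a|v|^2}$ for some $C,a>0$. The limits in \eqref{BE} are understood pointwise, and no symmetry is assumed. The \emph{tail temperature} of a regular profile is
\[
T_*=\inf\Big\{T'>0:\ \sup_{x,v}e^{|v|^2/2T'}F(x,v)<\infty\Big\}\in[T_+,\infty).
\]
For $\kappa<1$ and $0\le p\le1/T_*$ we define
\begin{equation}\label{Lambda}
\Lambda_\pm(p)=(1+m)\left(\frac1{2m}\int_p^{1/T_*}\Big[c_s\rho_\pm\big(r(1-rT_\pm)\big)^s\Big]^{1/m}\dd r\right)^{m/(1+m)}.
\end{equation}
For the inverse power laws this gives
\[
\Lambda_\pm(0)=(1+s)(c_s\rho_\pm)^{1/(1+s)}\left(\frac{3T_*-2T_\pm}{12\,s\,T_*^3}\right)^{s/(1+s)}.
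\]

Our main result is the following.

\begin{theorem}\label{main}
Let $F$ be a regular profile of any Mach number greater than $1$. Then $F>0$. If $\kappa\ge1$, then $\|F(x)-M_\pm\|_{L^1}\le Ce^{-c|x|}$ for $\pm x\ge0$. If $\kappa<1$, the following hold.
\begin{enumerate}
\item[(i)] Locally uniformly in $x$,
\[
\lim_{|v|\to\infty}\frac{\log F(x,v)}{|v|^2}=-\frac1{2T_*}.
\]
\item[(ii)] Upstream,
\begin{equation}\label{rate}
\lim_{x\to-\infty}\frac{\log\|F(x)-M_-\|_{L^1}}{|x|^\beta}=-\Lambda_-(0).
\end{equation}
Moreover, for each $\xi>0$, the difference $F-M_-$ is eventually positive on the spheres $|v-u_-e_1|^2=2\xi|x|^\beta$, and uniformly on them
\begin{equation}\label{LDP}
\lim_{x\to-\infty}\frac{\log(F-M_-)(x,v)}{|x|^\beta}=-\max_{0\le p\le1/T_*}\big(p\xi+\Lambda_-(p)\big).
\end{equation}
\item[(iii)] Downstream,
\[
\limsup_{x\to+\infty}\frac{\log\|F(x)-M_+\|_{L^1}}{x^\beta}\le-\Lambda_+(0).
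\]
If $T_*>T_+$, then \eqref{rate} and \eqref{LDP} also hold at $+\infty$, with $M_+,u_+,\Lambda_+$ in place of $M_-,u_-,\Lambda_-$.
\end{enumerate}
\end{theorem}

For $s\in(0,1/2)$, $\gamma\in(0,1)$ and small shock strength $\epsilon$, Wynter \cite[Theorem 1.1]{W} constructed a solution $F_\epsilon$ of \eqref{BE}. It lies within $O(\epsilon^2)$ of the Navier--Stokes profile in a Gaussian-weighted Sobolev norm, and it is locally unique up to translation in a symmetry class. In our frame his normalization reads $\rho_+=T_+=1$. Its sign, its higher regularity and its decay rate are left open in \cite{W}. We show that Theorem \ref{main} applies to it.

\begin{theorem}\label{weak}
Let $s\in(0,1/2)$ and $\gamma\in(0,1)$. For all sufficiently small $\epsilon$, the solution $F_\epsilon$ is a regular profile, so that all conclusions of Theorem \ref{main} hold for it. Its tail temperature tends to $1$ as $\epsilon\to0$. In particular, if $\kappa<1$,
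\[
\lim_{\epsilon\to0}\Lambda_\pm(0)=(1+m)\left(\frac{c_s^{1/m}\,\Gamma(1+s/m)^2}{2m\,\Gamma(2+2s/m)}\right)^{m/(1+m)}.
\]
\end{theorem}

So for every potential $r^{1-n}$ with $n>5$, weak shocks approach the upstream state like $\exp(-(\Lambda_-(0)+o(1))|x|^{1-1/n})$. The convergence is never exponential, and the constant does not degenerate as $\epsilon\to0$.

Three things are not proved here. We do not construct regular profiles outside the range of Theorem \ref{weak}, so that elsewhere Theorem \ref{main} is an a priori statement; see \cite{Z} on the existence problem for large amplitudes. We do not decide whether $T_*=T_+$. When $T_*=T_+$, we obtain only the upper bound downstream.

We now compare with earlier work. Weak shocks for cutoff hard potentials go back to Nicolaenko and Thurber \cite{NT} and to Caflisch and Nicolaenko \cite{CN}, whose upper bounds already contain a stretched exponential. For hard spheres, Liu and Yu \cite{LY} proved positivity, and M\'etivier and Zumbrun \cite{MZ} proved velocity decay at a nearly Maxwellian rate. Also for hard spheres, Pogan and Zumbrun \cite{PZ} showed that profiles of any amplitude decay exponentially, provided they exist in a suitable class. For weak shocks of the Landau equation, Albritton, Bedrossian and Novack \cite{ABN} obtained an upper bound $\exp(-c|\epsilon x|^{1/2})$. Recently Duan, Li and Zhang \cite{DLZ} obtained $\exp(-c|\epsilon x|^{2/(3-\gamma)})$ for cutoff kernels with $-3<\gamma\le1$. These are upper bounds with unspecified constants. Precursors of fast particles were found formally for relaxation models by Lyubarskii \cite{Lyu} and Narasimha \cite{Nar}. We know of no earlier proof of a matching lower bound, or of an exact constant, for the Boltzmann equation.

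Several of our tools are borrowed. Comparison arguments for the collision operator appear in \cite{GPV,Sil,IMS}. Section \ref{tails} sharpens the spreading and doubling method of Pulvirenti and Wennberg \cite{PW}, which was adapted to non-cutoff kernels in \cite{IMS}. Passing to a Hamilton--Jacobi equation by a logarithmic transformation is a classical idea \cite{ES}, used for kinetic equations in \cite{BC}. The energy estimates rest on the micro-macro decomposition \cite{LY} and on the coercivity theory of Gressman and Strain \cite{GS}.

\section{Preliminaries}\label{prelim}

Until Section \ref{weaksec}, $F$ is a fixed regular profile, and constants may depend on it. We write
\[
z=v-v_*,\qquad w=v'-v=v_*-v_*',\qquad E=\tfrac12|v|^2,\qquad G_p=e^{-pE},\qquad |f|_2=\sum_{j\le2}|\nabla_v^jf|,
\]
and use the usual abbreviations $f',f_*,f_*'$. Integrals containing $B$ are over $(v_*,\sigma)$, with the azimuth of $\sigma$ integrated first. We denote by $Q_{\le R}$ and $Q_{>R}$ the parts of $Q$ with $|w|\le R$ and $|w|>R$. All our barrier arguments rest on one observation: if $f_1,f_2\ge0$ and $f_2(v)=0$, then
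\begin{equation}\label{comp}
Q(f_1,f_2)(v)=\int B\,f_1(v_*')f_2(v')\ge0,
\end{equation}
and likewise for $Q_{\le R}$.

\subsection{The half-line problem}\label{half}
The two ends can be treated together. Downstream we put $y=x$ and take $v-u_+e_1$ as the new velocity. Upstream we put $y=-x$ and take $u_-e_1-v$. In both cases
\[
(v_1+u)\p_yF=Q(F,F),\qquad \lim_{y\to+\infty}F=M:=\rho(2\pi T)^{-3/2}e^{-E/T},
\]
where $(\rho,u,T)$ is $(\rho_+,u_+,T_+)$ or $(\rho_-,-u_-,T_-)$. We write $\Lambda$ for the corresponding function \eqref{Lambda}, and set
\[
q=1/T_*\le1/T,\qquad h(p)=c_s\rho\big(p(1-pT)\big)^s.
\]
Upstream we always have $q<1/T$. With $Lf=Q(M,f)+Q(f,M)$, the difference $g=F-M$ satisfies
\begin{equation}\label{geq}
(v_1+u)\p_yg=Lg+Q(g,g),\qquad \int(v_1+u)(1,v,|v|^2)\,g\dd v=0,
\end{equation}
the second identity because the fluxes of $F$ are constant.

Since all derivatives of $g$ are bounded, the Gagliardo--Nirenberg inequalities give
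\[
\sup_{\mathcal O_{1/2}}|\nabla^jg|\le C_{j,\delta}\|g\|_{L^1(\mathcal O_1)}^{1-\delta}\qquad(j\ge0,\ 0<\delta<1)
\]
for concentric balls $\mathcal O_r$ of radius $r$, either in $(y,v)$ or in $v$ alone. The same holds for $F$. Hence an exponentially small bound passes to all derivatives, with an arbitrarily small relative loss in the exponent. We refer to this, and to taking the geometric mean of two bounds, as \emph{interpolation}. For example, for $0\le p<q$ we have $|F|_2\le C_pG_p$, and $\sup_v|g|_2/G_p\to0$ as $y\to+\infty$.

\subsection{Strategy of the proof}
We shall see that $Q(M,G_p)\approx-h(p)|v|^\kappa G_p$ at large speeds. For $\kappa<1$ and particles flying along the axis, the ansatz $g=e^{-S(y,E)}$ therefore suggests
\[
\p_yS=(2E)^{-m}h(\p_ES),\qquad S(0,E)=qE.
\]
Its solution should be the envelope $\max_p(pE+\Lambda(p)y^\beta)$, because \eqref{Lambda} solves
\begin{equation}\label{ODE}
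\beta\Lambda\,(-2\Lambda')^m=h,\qquad\Lambda(q)=0.
\end{equation}

To justify this we introduce a rate function. For $f\ge0$ let $\lambda_f(p)$ be the supremum of all $\lambda'$ such that $f\le Ce^{-pE-\lambda'y^\beta}$ on $y\ge0$ for some $C$. With $g^-=\max(-g,0)$, put
\[
\lambda=\lambda_{|g|}\ \text{ on }[0,q),\qquad\lambda^-=\lambda_{g^-}\ \text{ on }[0,1/T).
\]
Both functions are nonnegative, the second because $g^-\le M$. They are nonincreasing, and concave by interpolation. So each is either identically $+\infty$, or finite and continuous. Also $\lambda^-\ge\lambda$ on $[0,q)$. The next four propositions are proved in Sections \ref{tails}--\ref{lowersec}.

\begin{proposition}\label{P1}
We have $F>0$. If $\kappa<1$, then Theorem \ref{main}(i) holds.
\end{proposition}

\begin{proposition}\label{P2}
We have $\lambda(0)>0$. If $\kappa<1$ and $\lambda$ is finite, then $\lambda(p)<\lambda(0)$ for all $p\in(0,q)$.
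\end{proposition}

\begin{proposition}\label{P3}
If $\kappa<1$, then $\lambda\ge\Lambda$ on $[0,q)$. If also $q<1/T$, then $\lambda^->\Lambda$ on $(0,q]$.
\end{proposition}

\begin{proposition}\label{P4}
Let $\kappa<1$, $q<1/T$, $p_1\in(0,q)$ and $\xi_1=-\Lambda'(p_1)$. As $y\to\infty$, uniformly on the sphere $E=\xi_1y^\beta$,
\[
g(y,v)\ge\exp\Big(-\big(p_1\xi_1+\Lambda(p_1)+o(1)\big)y^\beta\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Positivity and (i) are Proposition \ref{P1}. By interpolation, $\log\|g(y)\|_{L^1}$ and $\log\|g(y)\|_{L^\infty}$ are asymptotically equivalent. So Proposition \ref{P2} settles the case $\kappa\ge1$, and Proposition \ref{P3} gives all the upper bounds for $\kappa<1$.

Suppose $q<1/T$. By \eqref{ODE}, the continuous function $-\Lambda'$ tends to $0$ as $p\to0$ and to $\infty$ as $p\to q$. Every $\xi>0$ is therefore of the form $-\Lambda'(p_1)$, and Proposition \ref{P4} gives the lower bound in \eqref{LDP}. Letting $p_1\to0$ gives the lower bound in \eqref{rate}.
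\end{proof}

\subsection{Estimates on the collision operator}
We begin with bounds that ignore powers of $|v|$.

\begin{lemma}\label{crude}
We have
\begin{equation}\label{crude1}
|Q(f_1,f_2)(v)|\le C\int|z|^\gamma\br z^2\sup_{\theta\le\pi/2}|f_1|_2(v_*')\,|f_2|_2(v')\dd v_*.
\end{equation}
For $0<p\le p'$ and $\theta\le\pi/2$,
\begin{equation}\label{crude2}
G_p(v_*')G_{p'}(v')\le G_{p+c}(v)G_{p/2}(v_*),\qquad c=\tfrac1{16}\min(p/2,\,p'-p).
\end{equation}
Consequently, if $0<p<1/T$ and $|f|_2\le G_p$, then
\[
|Q(f,f)|+|Q(M,f)|\le C\br v^3G_p,\qquad|Q(f,M)|\le CG_{p+c(p)},
\]
where $c(p)=\frac1{40}\min(p,1/T-p)$ and $C$ is locally uniform in $p$.
\end{lemma}

\begin{proof}
Expand $\sigma\mapsto f_1(v_*')f_2(v')$ to second order at $\theta=0$. The linear term has azimuthal mean zero, and $\int b\,\theta^2\dd\sigma<\infty$. This gives \eqref{crude1}.

By conservation of energy, the left side of \eqref{crude2} equals $G_p(v)G_p(v_*)G_{p'-p}(v')$. Since $|v'-v_*|\ge|z|/\sqrt2$, at least one of $|v_*|$ and $|v'|$ is at least $|v|/4$. This gives \eqref{crude2}. For the last assertions, use $|M|_2\le CG_{p'}$ with $p'=(p+1/T)/2$.
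\end{proof}

At large speeds we need the exact leading term. For $p\in\RR$, $r\ge0$ and $R\ge1$ define
\[
J_R(p,r)=4^{-s}b_0\rho\int_{w\in\RR^2,\ |w|\le R}\Big(\cosh(rw_1)\,e^{-p(1-pT)|w|^2/2}-1\Big)\frac{\dd w}{|w|^{2+2s}}.
\]
The function $J_R(\cdot,0)$ is convex. For $p$ in a bounded set and $c>0$ independent of $R$,
\begin{equation}\label{Jr}
J_R(p,r)\ge J_R(p,0)+cr^2.
\end{equation}
Since $\int_{\RR^2}(1-e^{-A|w|^2})|w|^{-2-2s}\dd w=\pi\Gamma(1-s)A^s/s$, we also have
\begin{equation}\label{Jlim}
J_R(\cdot,0)\to-h\quad\text{in }C^1_{\rm loc}(0,1/T)\text{ as }R\to\infty.
\end{equation}

\begin{lemma}\label{fast}
Let $a>0$, $R\ge1$ and $|v|\ge1$. Below, $o(1)$ refers to $|v|\to\infty$.
\begin{enumerate}
\item[(a)] We have $\int_{|w|>R}B\,G_a(v_*)\le C_aR^{-2s}|v|^\kappa$.
\item[(b)] If $|\nabla_w^j\Psi(v_*,w)|\le G_a(v_*)$ for $j\le2$ and $|w|\le R$, then
\[
\Big|\int_{|w|\le R}B\,\big(\Psi(v_*,w)-\Psi(v_*,0)\big)\Big|\le C_{a,R}|v|^\kappa.
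\]
\item[(c)] Let $G=\exp(-pE+k\cdot v)$, and let $k_\perp$ be the component of $k$ orthogonal to $v$. Uniformly for $(p,k)$ in a bounded subset of $\RR\times\RR^3$,
\[
Q_{\le R}(M+f,G)=\Big(J_R(p,|k_\perp|)+o(1)+O\big(\sup|f|_2/G_a\big)\Big)|v|^\kappa G.
\]
\item[(d)] For $0<p<1/T$, we have $Q(M,G_p)=-(h(p)+o(1))|v|^\kappa G_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|w|=|z|\sin(\theta/2)$, and the azimuthal mean of $w$ has length $|w|^2/|z|$. Hence
\[
\int_{|w|>R}b\dd\sigma\le C(|z|/R)^{2s}\,1_{|z|>R},\qquad\int_{|w|\le R}b\,|w|^2\dd\sigma\le C_R\min(|z|^2,|z|^{2s}).
\]
The first bound gives (a). By Taylor's formula, the azimuthal mean of the difference in (b) is at most $C|w|^2(1+|z|^{-1})G_a(v_*)$. So the second bound gives (b).

Since $\log G$ is a collision invariant, $Q_{\le R}(f,G)/G$ is the integral in (b) with
\[
\Psi(v_*,w)=f(v_*-w)\,G(v_*)/G(v_*-w).
\]
This $\Psi$ and its first two $w$-derivatives are at most $C\sup(|f|_2/G_a)\,G_{a/2}(v_*)$, which accounts for the term $O(\cdot)$ in (c). For the main term take $f=M$, fix $v_*$, and let $|v|\to\infty$. Then $w$ becomes orthogonal to $v$, and with $\varphi$ the azimuth,
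\[
B\dd\sigma=(1+o(1))\,4^{-s}b_0|v|^\kappa|w|^{-1-2s}\dd|w|\dd\varphi.
\]
The region $|v_*|\ge|v|/2$ is negligible, and elsewhere the bounds used for (b) justify dominated convergence. Finally,
\[
\int\Psi(v_*,w)\dd v_*=\rho\exp\big(k\cdot w-p(1-pT)|w|^2/2\big).
\]
This proves (c).

For (d), note that $M_*'G_p'\le CG_p(v_*)G_p(v)$. So (a) gives $|Q_{>R}(M,G_p)|\le CR^{-2s}|v|^\kappa G_p$. Apply (c), and then let $R\to\infty$ using \eqref{Jlim}.
\end{proof}

Let $\PP$ be the orthogonal projection in $L^2(M^{-1}\dd v)$ onto the span of $M$, $v_iM$ and $|v|^2M$. Put $\|f\|_{(\kappa)}^2=\int\br v^\kappa f^2M^{-1}\dd v$. Theorem 8.1 of \cite{GS}, which covers all $\gamma>-3$ and $s\in(0,1)$, gives
\begin{equation}\label{coerc}
-\int(Lf)\,f\,M^{-1}\dd v\ge\delta_0\|(I-\PP)f\|_{(\kappa)}^2.
\end{equation}

\section{Velocity tails}\label{tails}

In this section we use the original variables of \eqref{BE}. For a given $x_0$, let $I_r(v_0)$ be the infimum of $F$ on the set $\{|x-x_0|\le r,\ |v-v_0|\le r\}$.

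\begin{lemma}\label{rect}
Let $0<r\le1$ and $V\ge2$. Suppose that $v_0,v_a,v_b$ have length at most $V$ and that $(v_a-v_0)\cdot(v_b-v_0)=0$. Then
\[
I_{r/8}(v_0)\ge(r/V)^{C_0}\,I_r(v_a)\,I_r(v_b),
\]
where $C_0$ does not depend on $x_0$, $r$, $V$ or the three velocities.
\end{lemma}

\begin{proof}
Let $B_0=c\min(1,|z|^\gamma)1_{\theta\le\pi/2}\le B$. When $v=v_0$ and $v_*=v_a+v_b-v_0$, there is a $\sigma$ for which $(v',v_*')=(v_a,v_b)$. If $v$ and $v_*$ move by at most $r/4$, and $\sigma$ by at most $r/4V$, then $v'$ and $v_*'$ move by less than $r$. Since $F'F_*'$ is even in $\sigma$, it follows that
\[
\int B_0F'F_*'\ge(r/V)^CI_r(v_a)I_r(v_b)\qquad\text{for }|x-x_0|,\,|v-v_0|\le r/4.
\]
Take a smooth bump $0\le\phi\le1$ supported in this set, equal to $1$ where $|x-x_0|,|v-v_0|\le r/8$, with $|\nabla^j\phi|\le Cr^{-j}$. Let $\mu\ge0$ be the largest number such that $F\ge\mu\phi$. Equality holds at some point of the support of $\phi$. There, by \eqref{comp},
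\[
\mu v_1\p_x\phi=Q(F,F)\ge\mu Q(F,\phi)+\int B_0F_*'(F-\mu\phi)'.
\]
If $v'$ lies in the support of $\phi$, then $|v_*'|\ge|v_*|-CV$. By \eqref{crude1} and the decay of $F$, each of the three terms containing $\mu$ is therefore at most $\mu(V/r)^C$ in absolute value. This bounds $\mu$ from below as claimed.
\end{proof}

The mass flux is positive, so for each $x$ the function $F(x,\cdot)$ is positive on some open ball. Every vector is the sum of two orthogonal vectors of equal length. By Lemma \ref{rect}, positivity therefore extends to the concentric ball that is $\sqrt2$ times larger. Hence $F>0$ everywhere. In view of the limits at $\pm\infty$, $F$ is bounded below on $\RR\times\{|v|\le1\}$.

\begin{lemma}\label{rot}
Let $n\ge6$, $|v_a|=V\ge2$, $0<r\le1$ and $r'=8^{-n-2}r$. Then, with $C$ independent of these quantities and of $x_0$,
\[
I_{r'}(v)\ge(r'/V)^{Cn}I_r(v_a)\qquad\text{whenever }|v|\le(1-5/n)V.
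\]
\end{lemma}

\begin{proof}
With $v_b=0$, Lemma \ref{rect} turns a velocity through any angle $\alpha\le\pi/2$ and multiplies its length by $\cos\alpha$. After $n$ such steps we can reach any direction with length at least $V\cos^n(\pi/n)\ge(1-5/n)V$. Two more steps, out and back through the same angle, reduce the length by any desired factor.
\end{proof}

For $\kappa<1$, fast particles cross bounded intervals almost freely.

\begin{lemma}\label{stream}
Let $\kappa<1$, $X>0$ and $v_0=\pm Ve_1$, with $V$ large depending on $X$. If $F(x_0,v)\ge a$ for $|v-v_0|\le1$, then $F(x,v)\ge a/2$ for $|v-v_0|\le1/2$ and $0\le\pm(x-x_0)\le X$.
\end{lemma}

\begin{proof}
Let $0\le\phi(v)\le1$ be a bump equal to $1$ on $B(v_0,1/2)$ and supported in $B(v_0,1)$. It suffices to show that
\[
F-a\phi+aC_1V^{\kappa-1}|x-x_0|\ge0\qquad\text{for }0\le\pm(x-x_0)\le X,
\]
with $C_1$ independent of $V$. A negative minimum would be attained with $x\ne x_0$ and $v\in B(v_0,1)$. At that point $v_1\p_xF\le-aC_1V^\kappa/2$. Put $d=a\phi(v)-F(x,v)\in(0,a]$. Then $F(x,\cdot)\ge a\phi-d$, with equality at $v$. By \eqref{comp} and Lemma \ref{fast}(a),(b),
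\[
Q(F,F)\ge Q_{\le1}(F,a\phi-d)-a\int_{|w|>1}BF_*\ge-CaV^\kappa.
\]
This is a contradiction for large $C_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Positivity was shown above. The upper bound in (i) is the definition of $T_*$. For the lower bound, fix a large $n$ and put $\delta=n^{-2}$. By the definition of $q$ there are points $(x_0,v_a)$, with $V=|v_a|$ as large as we like, at which $F\ge e^{-(q+\delta)V^2/2}$. Interpolation gives $|\nabla_{x,v}F|\le CG_{q-\delta}$. Hence $I_r(v_a)\ge\frac12e^{-(q+\delta)V^2/2}$ for $r=e^{-2\delta V^2}$ and large $V$. Put
\[
V_1=(1-5/n)V,\qquad r_j=8^{-n-2-\lceil\log_2j\rceil}r,\qquad a_j=\inf_{|v|^2\le jV_1^2}\log I_{r_j}(v).
\]
For large $V$, Lemma \ref{rot} gives
\[
a_1\ge-(q/2+C/n)V_1^2,\qquad\ell:=\log(V_1/r_1)\le CV_1^2/n^2.
\]

Let $j\ge2$. A vector with $|v|^2\le jV_1^2$ is the sum of two orthogonal vectors whose squared lengths are at most $\lfloor j/2\rfloor V_1^2$ and $\lceil j/2\rceil V_1^2$. So Lemma \ref{rect} gives
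\[
a_j\ge a_{\lfloor j/2\rfloor}+a_{\lceil j/2\rceil}-C\ell\sqrt j.
\]
Since $\sqrt{\lfloor j/2\rfloor}+\sqrt{\lceil j/2\rceil}\ge\frac43\sqrt j$, induction yields $a_j\ge ja_1-3C\ell(j-\sqrt j)$. Therefore, at $x=x_0$,
\begin{equation}\label{seed}
\liminf_{|v|\to\infty}|v|^{-2}\log F(x,v)\ge-q/2-C/n.
\end{equation}

Lemma \ref{stream} with the sign $+$, followed by Lemma \ref{rot}, extends \eqref{seed} uniformly to compact subsets of $(x_0+1,\infty)$, with a larger $C$. Starting again from a point far to the right and using the sign $-$, we extend it to any compact interval. As $C$ is independent of $n$, the proposition follows.
\end{proof}

\section{Energy estimates at moderate speeds}\label{energy}

We return to the variables of Section \ref{half}. Maxwellian barriers give no information at bounded speeds, and there we use an energy estimate. The function $g$ need not belong to $L^2(M^{-1}\dd v)$, so we first show that it is close to a function that does.

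\begin{lemma}\label{local}
Let $0<p_0\le3/4T$. There is $K=K(p_0)$ with the following property. Let $0<\ve\le1/2$, let $\ell$ be large depending on $p_0$ and $\ve$, and put $\mu=\ve\ell$. If
\[
|g|\le e^{-\ell}G_{p_0}\qquad\text{for }|y-y_1|\le K\mu^{1/\beta},
\]
then $|g(y_1,\cdot)|\le e^{-\ell-\mu/4}$.
\end{lemma}

\begin{proof}
We write $A\preceq A'$ if, for every $\delta>0$, we have $A\le e^{\delta\ell}A'$ once $\ell$ is large. Each step below shortens the $y$-interval by at most $C(p_0)\mu^{1/\beta}$, and the number of steps depends only on $p_0$. This determines $K$. By interpolation and Lemma \ref{crude},
\begin{equation}\label{quad}
|Q(g,g)|\preceq e^{-2\ell}G_{p_0/2}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{boot}
|g|\preceq e^{-\ell}\big(G_p+e^{-\mu}G_{p_0/2}\big)
\end{equation}
for $p=3/4T$. The bound holds for $p=p_0$. Suppose it holds for some $p\in[p_0,3/4T]$. By interpolation, Lemma \ref{crude} and \eqref{quad},
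\begin{equation}\label{src}
|Q(g,M)|+|Q(g,g)|\preceq e^{-\ell}\big(G_{p'}+e^{-\mu}G_{p_0/2}\big),\qquad p'=\min(p+c,\,3/4T),
\end{equation}
with $c=c(p_0)>0$. Given $\delta>0$ and a point $y_2$, consider the barrier
\[
\bar g=e^{(\delta-1)\ell}\Big(G_{p'}+e^{-\mu}G_{p_0/2}\cosh\big(\eta(y-y_2)\big)\Big),\qquad|y-y_2|\le2\mu/\eta,
\]
where $\eta=c'\mu^{-m}$ and $c'=c'(p_0)$ is small. The hypothesis gives $|g|\le\bar g$ at the two ends of this interval and for $E\ge2\mu/p_0$. For any fixed $R_0$ and large $\ell$, it also gives $|g|\le\bar g$ for $|v|\le R_0$.

Suppose that $N=\max|g|/\bar g>1$. The maximum is then attained at an interior point with $|v|>R_0$ and $E<2\mu/p_0$. There $|(v_1+u)\p_y\bar g|\le Cc'|v|^\kappa\bar g$. By Lemma \ref{fast}(d), $Q(M,\bar g)\le-c''|v|^\kappa\bar g$ with $c''=c''(p_0)>0$, if $R_0$ is large. Applying \eqref{geq}, \eqref{comp} and \eqref{src} to $\pm g$, we get
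\[
-Cc'|v|^\kappa\le-c''|v|^\kappa+e^{-\delta\ell/2}.
\]
Since $|v|^\kappa\ge\ell^{-2}$ at this point, that is impossible for small $c'$ and large $\ell$. So $|g|\le\bar g$. Taking $y=y_2$ gives \eqref{boot} with $p'$ in place of $p$. Finitely many repetitions prove the claim.

\emph{Step 2.} Let $E_0=4T\mu/3$, the energy at which $G_{3/4T}=e^{-\mu}$. Take a smooth cutoff $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $g_1=\chi(E-E_0)g$ and $g_2=g-g_1$. By \eqref{boot}, interpolation and Lemma \ref{crude},
\[
\|g_1\|_{(\kappa)}\preceq e^{-\ell},\qquad|(v_1+u)\p_yg_2|+|Lg_2|+\int\br v^3|g_2|\dd v\preceq e^{-\ell-\mu}.
\]
Together with \eqref{quad}, this gives $|(v_1+u)\p_yg_1-Lg_1|\preceq e^{-\ell-\mu}$. On the support of $g_1$ we have $M^{-1/2}\le Ce^{2\mu/3}$.

The operator $\PP(v_1+u)\PP$ has eigenvalues $u$ and $u\pm\sqrt{5T/3}$ on the range of $\PP$, and none of them vanishes. So the flux identity in \eqref{geq} gives
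\[
\|\PP g_1\|_{(\kappa)}\le C\|(I-\PP)g_1\|_{(\kappa)}+C\int\br v^3|g_2|\dd v.
\]
We test the equation for $g_1$ with $g_1/M$, and use \eqref{coerc} and Young's inequality. For $\Phi=\int(v_1+u)g_1^2M^{-1}\dd v$ we obtain
\[
\Phi'+c\|g_1\|_{(\kappa)}^2\preceq e^{-2\ell-2\mu/3},\qquad|\Phi|\le C\mu^m\|g_1\|_{(\kappa)}^2.
\]
Multiply by $e^{-\eta|y-y_1|}$, where $\eta=c'\mu^{-m}$ with $c'$ small, and integrate over $|y-y_1|\le\mu/\eta$. The derivative of the weight is absorbed by the dissipation, and the boundary terms are $\preceq e^{-2\ell-\mu}$. Hence
\[
\int_{y_1-1}^{y_1+1}\|g_1\|_{(\kappa)}^2\dd y\preceq e^{-2\ell-2\mu/3}.
\]
Adding the bound on $g_2$ and interpolating, we find $|g(y_1,\cdot)|\preceq e^{-\ell-\mu/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Suppose $|g|\le e^{-\ell}$ for $y\ge y_0$, with $\ell$ large. Interpolation with the Gaussian bound gives $|g|\le e^{-0.95\ell}G_{p_0}$ there, for a fixed small $p_0$. Lemma \ref{local} with $\ve=1/2$ then gives $|g|\le e^{-1.05\ell}$ for $y\ge y_0+K\ell^{1/\beta}$. Since $g\to0$ uniformly, we may start with a large $\ell_0$ and iterate. We get $|g|\le e^{-\ell_j}$ for $y\ge C\ell_j^{1/\beta}$, where $\ell_j=1.05^j\ell_0$. Thus $\lambda(0)>0$.

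Now let $\kappa<1$, and suppose that $\lambda(p_0)=\lambda(0)=\bar\lambda<\infty$ for some $p_0>0$. We may assume $p_0\le3/4T$. Let $0<\lambda'<\bar\lambda$. For small $\ve$ and large $y_1$, Lemma \ref{local} applies with
\[
\ell=\lambda'\big(1-K(\ve\bar\lambda)^{1/\beta}\big)^\beta y_1^\beta.
\]
Letting $\lambda'\to\bar\lambda$, we obtain $1\ge(1+\ve/4)(1-K(\ve\bar\lambda)^{1/\beta})^\beta$. This fails for small $\ve$, because $1/\beta>1$.
\end{proof}

\section{The upper bound}\label{uppersec}

Let $\kappa<1$. If $\lambda\equiv\infty$, then Proposition \ref{P3} is trivial, so we assume that $\lambda$ is finite. By Proposition \ref{P2} and concavity, $\lambda$ is positive on $[0,q)$, and its derivative is negative wherever it exists in $(0,q)$.

\begin{lemma}\label{diffineq}
Let $f=|g|$ or $f=g^-$. Suppose that $\lambda_f$ is finite and differentiable at $p\in(0,q)$, that $\xi:=-\lambda_f'(p)>0$, and that
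\begin{equation}\label{margin}
\lambda_f(p)-\lambda(p)<\min\big(c(p)\xi,\ \lambda(p)\big).
\end{equation}
Then $\beta\lambda_f(p)(2\xi)^m\ge h(p)$.
\end{lemma}

\begin{proof}
Write $\bar\lambda=\lambda_f(p)$, and suppose that $\beta\bar\lambda(2\xi)^m<h(p)$. Let $\delta>0$ be small. The bounds on $f$ with slopes $p\pm d$, for small $d$, show that there are $\ve\in(0,\delta)$ and $y_0$ such that
\begin{equation}\label{window}
y\ge y_0\ \text{ and }\ f\ge e^{-pE-(\bar\lambda+\ve)y^\beta}\quad\Longrightarrow\quad|Ey^{-\beta}-\xi|\le\delta.
\end{equation}
Indeed, the left side forces $\pm d\,Ey^{-\beta}\le\lambda_f(p)-\lambda_f(p\pm d)+3\ve$. By interpolation and Lemma \ref{crude},
\[
|Q(g,M)|\le Ce^{-(\lambda(p)-\delta)y^\beta}G_{p+c(p)-\delta},\qquad|Q(g,g)|\le Ce^{-2(\lambda(p)-\delta)y^\beta}G_{p-\delta}.
\]
For small $\delta$, \eqref{margin} therefore gives $c>0$ such that, where $|Ey^{-\beta}-\xi|\le\delta$,
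\begin{equation}\label{src2}
|Q(g,M)|+|Q(g,g)|\le Ce^{-cy^\beta}e^{-pE-(\bar\lambda+\ve)y^\beta}.
\end{equation}

For $\tau>0$ let
\[
\bar g=G_p\,\big(e^{-(\bar\lambda+\ve)y^\beta}+\tau e^{-(\bar\lambda-\ve)y^\beta}\big).
\]
The ratio $f/\bar g$ tends to $0$ as $y+|v|\to\infty$. At $y=y_0$ it is bounded by some $N_0\ge1$ independent of $\tau$. Suppose that its maximum over $y\ge y_0$ exceeds $N_0$. It is then attained at an interior point, to which \eqref{window} applies. At this point a multiple of $\bar g$ touches $g$ or $-g$ from above. So \eqref{geq}, \eqref{comp}, \eqref{src2} and Lemma \ref{fast}(d) give
\[
h(p)\le\beta(\bar\lambda+\ve)|v|^{1-\kappa}y^{\beta-1}+o(1)\le\beta(\bar\lambda+\delta)\big(2(\xi+\delta)\big)^m+o(1),
\]
where $o(1)\to0$ as $y_0\to\infty$, uniformly in $\tau$. This is impossible for small $\delta$ and large $y_0$.

Hence $f\le N_0\bar g$ for $y\ge y_0$ and every $\tau$. Letting $\tau\to0$ gives $\lambda_f(p)\ge\bar\lambda+\ve$, a contradiction.
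\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
By \eqref{ODE}, the conclusion of Lemma \ref{diffineq} says that
\begin{equation}\label{mono}
\frac{\mathrm d}{\mathrm dp}\Big(\lambda_f^{1+1/m}-\Lambda^{1+1/m}\Big)\le0.
\end{equation}
For $f=|g|$ this holds almost everywhere on $(0,q)$. The function being differentiated is locally Lipschitz and has a nonnegative limit at $q$. Hence $\lambda\ge\Lambda$.

Now let $q<1/T$, and assume that $\lambda^-$ is finite, as we may. By concavity, $\lambda^-(q)>0=\Lambda(q)$. Suppose that $\lambda^->\Lambda$ fails somewhere on $(0,q]$, and let $p_0\in(0,q)$ be the largest point where it fails. Since $\lambda^-\ge\lambda\ge\Lambda$, all three functions agree at $p_0$. Also $\lambda^-(0)\ge\Lambda(0)>\lambda^-(p_0)$, so the slope of $\lambda^-$ is bounded away from zero to the right of $p_0$. By continuity, \eqref{margin} holds for $f=g^-$ at almost every $p$ slightly larger than $p_0$. Then \eqref{mono} gives $\lambda^-\le\Lambda$ at such points, contrary to the choice of $p_0$.
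\end{proof}

\section{The lower bound}\label{lowersec}

We follow a characteristic of the Hamiltonian
\[
H(\xi,p)=(2\xi)^{-m}h(p).
\]
Along the last part of this curve $g$ is much smaller than $M$, so the positivity of $F$ alone does not suffice. What we use is the strict inequality $\lambda^->\Lambda$.

\begin{proof}[Proof of Proposition \ref{P4}]
\emph{Step 1: the characteristic.} Put $\eta=\beta\Lambda(p_1)$ and define $p(t)$, $\bar\xi(t)$ and $A(t)$ by
\[
\Lambda(p(t))=\Lambda(p_1)t^{1-\beta},\qquad H(\bar\xi(t),p(t))=\eta,\qquad A(t)=\Lambda(p(t))t^\beta=(1+m)\eta t.
\]
We use these on $[0,t_2]$, where $t_2>1$ is given by $p(t_2)=p_1/2$. By \eqref{Lambda},
\[
\int_{p(t)}^qh^{1/m}=2m\eta^{1+1/m}\,t.
\]
Since $h(q)>0$, the three functions are smooth on $[0,t_2]$, and $\bar\xi>0$. We have $p(0)=q$, $p(1)=p_1$ and $\bar\xi(1)=\xi_1$. Differentiation gives $\dot p=-m\eta/\bar\xi=H_\xi(\bar\xi,p)$, and hence
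\begin{equation}\label{Ham}
\dot p\,\bar\xi+\dot A=H(\bar\xi,p),\qquad\dot{\bar\xi}=-H_p(\bar\xi,p).
\end{equation}

\emph{Step 2: removing the negative part.} For large $Y$ put
\[
V=Y^{\beta/2},\qquad t=y/Y,\qquad\xi=E/V^2,\qquad\GG=e^{-p(t)E-A(t)V^2}=e^{-p(t)E-\Lambda(p(t))y^\beta}.
\]
Let $r=\frac14\min\bar\xi$. For a constant $y_0$ to be chosen, we work in
\[
\Omega=\{y_0\le y\le t_2Y,\ |\xi-\bar\xi(t)|\le2r\}.
\]
By Proposition \ref{P3} and compactness, there is $c_0>0$ such that $\lambda^-(p+2c_0)>\Lambda(p)$ on $[p_1/2,q]$. The function $\Lambda$ is strictly decreasing. So the bounds of Proposition \ref{P3} at finitely many values of $p$, with interpolation, give
\[
g^-\le Ce^{-c_0E}\GG,\qquad|g|_2\le C_\delta e^{\delta E}\GG
\]
for $0\le t\le t_2$, all $v$, and every $\delta>0$. Also $F\le C_\delta G_{q-\delta}$. Take $\delta$ small and apply Lemma \ref{crude} and Lemma \ref{fast}(a). We find $c_1\in(0,r)$ such that, in $\Omega$, for all $R\ge1$ and large $Y$,
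\begin{equation}\label{negl}
g^-+|Q(g,M)|+\int_{|w|>R}B\,F_*'\,(g^-)'\le e^{-2c_1V^2}\GG.
\end{equation}
Set $\tilde g=g+2e^{-c_1V^2}\GG$. In $\Omega$ we then have $\tilde g\ge e^{-c_1V^2}\GG$ and $\tilde g\ge|g|$.

We shall choose constants in the order $C_1,\ve,\tau,R,y_0,Y$. The symbol $\err$ denotes a quantity that becomes arbitrarily small, uniformly in $\Omega$, when we take $R$, then $y_0$, then $Y$ large. Let $\vartheta\in[0,\pi]$ be the angle between $v$ and $e_1$, and put
\[
\DD=(v_1+u)\p_y-Q_{\le R}(F,\cdot),\qquad\Theta=|v|V^2/Y=(2\xi)^m|v|^\kappa.
\]
By Lemma \ref{fast}(c) and \eqref{Jlim},
\[
\frac{\DD\GG}{\Theta\GG}=Z+\err,\qquad Z=H(\xi,p)-(\dot p\,\xi+\dot A)\cos\vartheta.
\]
By \eqref{Ham}, $|Z|\le C(|\xi-\bar\xi|+\vartheta^2)$. Now $(v_1+u)\p_yg=Q(F,g)+Q(g,M)$. So \eqref{negl} and Lemma \ref{fast}(a) give
\[
\DD g\ge-CR^{-2s}|v|^\kappa|g|-e^{-2c_1V^2}\GG.
\]
Consequently, in $\Omega$,
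\begin{equation}\label{super}
\frac{\DD\tilde g}{\Theta\tilde g}\ge-2|Z|-\err.
\end{equation}

\emph{Step 3: penalization.} Let $\psi_1(t)$ be smooth and nondecreasing, with $\psi_1=0$ on $[0,1]$ and $\psi_1(t_2)=c_1$. Define
\[
\psi_0=e^{C_1t}\sqrt{\ve^2+(\xi-\bar\xi(t))^2},\qquad\psi=\ve t+\psi_0+\psi_1.
\]
We claim that, for suitable $C_1$ and every $\ve>0$, the remaining constants can be chosen so that
\begin{equation}\label{claim}
\log(\tilde g/\GG)+V^2\psi+\tau|v|\vartheta^2\ge-\ve V^2\qquad\text{in }\Omega.
\end{equation}
At $t=1$ and $\xi=\xi_1$ this gives $\tilde g\ge e^{-C\ve V^2}\GG$, with $C$ independent of $\ve$. When $C\ve<c_1$, the same follows for $2g$. So \eqref{claim} implies the proposition.

Where $|\xi-\bar\xi|\ge r$ or $t=t_2$, we have $\psi\ge c_1$, and \eqref{claim} holds. At $y=y_0$ we have $\GG=e^{-qE+o(V^2)}$. There Proposition \ref{P1} and $q<1/T$ give $g\ge e^{-qE-o(V^2)}$, so \eqref{claim} holds too. If \eqref{claim} fails, its left side therefore has a minimum at a point $(y,v)$ with $y_0<y<t_2Y$ and $|\xi-\bar\xi|<r$.

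\emph{Step 4: the minimum point.} Let $\zeta=\p_\xi\psi$ at this point, so that $|\zeta|\le e^{C_1t}$. The function $\vartheta^2$ is the squared distance from $e_1$ on the unit sphere. It is semiconcave, and at every point it has a supergradient of length $2\vartheta$. Hence there is a vector $k$, with $|k|\le C\tau$ and $|k_\perp|=2\tau\vartheta$, such that for $|w|\le R$
\[
\tau|v'|(\vartheta')^2\le\tau|v|\vartheta^2-k\cdot w+C\tau|w|^2/V.
\]
For such $w$ the point $(y,v')$ lies in $\Omega$ when $Y$ is large. Moreover $|E'-E|\le|w|(|v_*|+R)$, by conservation of energy. Put $G=\exp(-(p+\zeta)E+k\cdot v)$, with $p,\zeta,k$ frozen. Minimality gives
\[
\frac{\tilde g(v')}{\tilde g(v)}\ge\frac{G(v')}{G(v)}\Big(1-C_{\ve,\tau,R}\frac{|w|^2\br{v_*}^2}V\Big).
\]
By Lemma \ref{fast}(b),(c),
\[
Q_{\le R}(F,\tilde g)\ge\big(J_R(p+\zeta,2\tau\vartheta)-\err\big)|v|^\kappa\tilde g.
\]
By \eqref{Jr}, convexity and \eqref{Jlim},
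\[
J_R(p+\zeta,2\tau\vartheta)\ge-h(p)-\zeta h'(p)+c\tau^2\vartheta^2-\err,
\]
with $c>0$ independent of $\tau$ and $R$. At the minimum we also have $\p_y\tilde g=-V^2Y^{-1}(\dot p\,\xi+\dot A+\p_t\psi)\tilde g$. Comparing with \eqref{super}, we obtain
\[
\p_t\psi\cos\vartheta-\zeta H_p(\xi,p)+c\tau^2\vartheta^2\le3|Z|+\err.
\]
Choose $\tau$ so large that $c\tau^2\vartheta^2$ absorbs $(1-\cos\vartheta)|\p_t\psi|$ and the part of $3|Z|$ proportional to $\vartheta^2$. Then
\[
\p_t\psi-\zeta H_p(\xi,p)\le C|\xi-\bar\xi|+\err.
\]
On the other hand, \eqref{Ham} gives $\p_t\psi\ge\ve+C_1\psi_0+\zeta H_p(\bar\xi,p)$. Therefore
\[
\ve+C_1\psi_0\le C(1+|\zeta|)|\xi-\bar\xi|+\err\le2C\psi_0+\err,
\]
where $C$ depends only on the characteristic. With $C_1=2C$ and $\err<\ve$, this is a contradiction, and \eqref{claim} is proved.
\end{proof}

\section{Weak shocks}\label{weaksec}

Let $s\in(0,1/2)$, $\gamma\in(0,1)$ and $F=F_\epsilon$. We use the downstream variables of Section \ref{half} on the whole line, so that $\rho=T=1$. The end states $M_\pm$ are written in these variables, and $M=M_+$. Constants in this section are independent of $\epsilon$.

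Let $\br{\cdot,\cdot}_0$ and $\|\cdot\|_0$ be the inner product and norm of $\HH^0=L^2(M^{-1}\dd v)$. Let $\HH^1$ be the space with norm $\|f\|_1=\|M^{-1/2}f\|_{N}$, where
\[
\|f\|_N^2=\int\br v^\kappa f^2\dd v+\iint_{d\le1}(\br v\br{\tilde v})^{\frac{\kappa+1}2}\frac{(f(v)-f(\tilde v))^2}{d^{3+2s}}\dd v\dd\tilde v
\]
and $d^2=|v-\tilde v|^2+(|v|^2-|\tilde v|^2)^2/4$. This norm controls $\|f\|_0$ and $\|M^{-1/2}f\|_{H^s}$. Theorems 2.1 and 8.1 of \cite{GS} state that
\begin{equation}\label{GS}
|\br{Q(f_1,f_2),f_3}_0|\le C\|f_1\|_0\|f_2\|_1\|f_3\|_1,\qquad-\br{Lf,f}_0\ge\delta_0\|(I-\PP)f\|_1^2.
\end{equation}
From \cite{W} we use Theorem 1.1 with $k=2$, together with the bounds on the Navier--Stokes profile recalled there. They give a solution with
\begin{equation}\label{Wy}
F-M_\pm\in L^2(\RR_\pm;\HH^1),\qquad\sup_y\|F-M\|_1+\|\p_yF\|_{H^1(\RR;\HH^1)}\le C\epsilon.
\end{equation}

We have $\int_{d\le1}d^{-1-2s}\dd\tilde v\le C\br v^{-1}$. Hence the cutoffs $\chi(v/R)$, with $\chi\in C_c^\infty$ and $R\ge1$, are uniformly bounded multipliers on $\HH^1$. Inserting them, and mollifying in $y$ where necessary, justifies the vanishing of the transport term in the two energy identities below.

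\begin{lemma}\label{pos}
For small $\epsilon$ we have $F\ge0$.
\end{lemma}

\begin{proof}
Write $F=F^+-F^-$. We first show that $\|F^-\|_1\le C\|F-M_\pm\|_1$. Put
\[
f=M^{-1/2}(F-M_\pm),\qquad\omega=M^{-1/2}M_\pm,\qquad\phi=M^{-1/2}F^-=(\omega+f)^-.
\]
Then $\phi\le|f|$, and $\phi$ vanishes unless $\omega\le|f|$. Since $\log\omega$ is Lipschitz for $d$, it follows that, for $d\le1$,
\[
|\phi(v)-\phi(\tilde v)|\le|f(v)-f(\tilde v)|+Cd\,(|f(v)|+|f(\tilde v)|).
\]
This proves the bound. So $F^-\in L^2(\RR;\HH^1)$, and $\|F^-\|_1+\|F^+-M\|_1\le C\epsilon$.

Testing the equation with $F^-$ gives $\int\br{Q(F,F),F^-}_0\dd y=0$. We split
\[
Q(F,F)=Q(F^+,F^+)-Q(F^-,F^+)-Q(F,F^-).
\]
Here $\br{Q(F^+,F^+),F^-}_0\ge0$. For $F\in C_c^\infty$ this follows from \eqref{comp}, the integrals being absolutely convergent because $s<1/2$. The general case follows by density and \eqref{GS}. By \eqref{GS} again,
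\[
\delta_0\int\|(I-\PP)F^-\|_1^2\dd y\le C\epsilon\int\|F^-\|_1^2\dd y.
\]
Finally, $\int_{\{F<0\}}M\dd v\le\|F-M\|_0^2\le C\epsilon^2$. The Cauchy--Schwarz inequality therefore gives $\|\PP F^-\|_1\le C\epsilon^{1/2}\|F^-\|_0$. Hence $F^-=0$.
\end{proof}

\begin{lemma}\label{smooth}
There is $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, the solution $F$ is smooth and each of its derivatives is bounded, uniformly in $\epsilon$.
\end{lemma}

\begin{proof}
\emph{Regularity in $y$.} Suppose that $\p_y^jF$ is bounded in $L^2(\RR;\HH^1)$ for $1\le j\le k$, where $k\ge2$. Let $f$ be a difference quotient in $y$ of $\p_y^kF$. By Leibniz's rule,
\[
(v_1+u)\p_yf=Q(\tilde F,f)+Q(f,F)+\mathcal R,
\]
where $\tilde F$ is a translate of $F$. Each term of $\mathcal R$ has one factor bounded in $L^2(\RR;\HH^1)$ and one bounded in $L^\infty(\RR;\HH^1)$. Testing with $f$ and using \eqref{GS}, we get
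\[
\|(I-\PP)f\|_{L^2\HH^1}^2\le C\epsilon\|f\|_{L^2\HH^1}^2+C_k\|f\|_{L^2\HH^1}.
\]
Choose $\phi_1,\dots,\phi_5\in C_c^\infty(\{v_1>0\})$ such that the functionals $f\mapsto\int(v_1+u)\phi_if\dd v$ are linearly independent on the range of $\PP$. By the equation, their values on $f$ are bounded in $L^2_y$ by $\|\p_y^k\int Q(F,F)\phi_i\dd v\|_{L^2_y}\le C_k$. Hence
\[
\|\PP f\|_{L^2\HH^1}\le C\|(I-\PP)f\|_{L^2\HH^1}+C_k.
\]
The constants $C$ do not depend on $k$. So for $\epsilon<\epsilon_0$, with $\epsilon_0$ independent of $k$, we get $\|f\|_{L^2\HH^1}\le C_k$. By induction, every $\p_y^jF$ is bounded in $L^\infty(\RR;\HH^1)$.

\emph{Regularity in $v$.} We use two estimates in the unweighted $L^2$ product:
\begin{align*}
-\br{Q(F,f),f}&\ge c\|\br v^{\gamma/2}f\|_{H^s}^2-C\|\br v^{\gamma/2}f\|_{L^2}^2,\\
|\br{Q(f_1,f_2),f_3}|&\le C\|\br v^4f_1\|_{L^2}\|\br v^2f_2\|_{H^s}\|f_3\|_{H^s}.
\end{align*}
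The first is proved in \cite[Section 2]{AMUXY}. It requires $F\ge0$, a lower bound on the mass, and upper bounds on the mass, energy and entropy, all of which hold here. The second follows from \cite[Theorem 1.1]{He}.

Say that $F\in\mathcal S^r$ if every $\br v^N\p_y^jF$ is bounded in $L^\infty_yH^r_v$. We know that $F\in\mathcal S^s$. Suppose that $F\in\mathcal S^r$ with $r\ge s$. For $|a|\le1$, let $\tau_a$ be translation by $a$ in $v$, put $\Delta=\tau_a-I$, and fix an integer $n\ge2r+2$. Since $Q$ commutes with translations,
\[
\Delta^n\big((v_1+u)\p_yF\big)=Q(F,\Delta^nF)+\sum_{j=1}^n\binom njQ\big(\Delta^jF,\tau_a^j\Delta^{n-j}F\big).
\]
For each $j\ge1$,
\[
\|\br v^4\Delta^jF\|_{L^2}\,\|\br v^2\tau_a^j\Delta^{n-j}F\|_{H^s}\le C|a|^{\min(j,r)+\min(n-j,r-s)}\le C|a|^r.
\]
Testing with $\Delta^nF$ therefore gives $\|\Delta^nF\|_{H^s}\le C|a|^r$. So $F$ is bounded in $L^\infty_yH_v^{r+3s/4}$. Interpolating with the bounds on $\p_y^jF$ in $\HH^0$ gives $F\in\mathcal S^{r+s/2}$. Induction and the Sobolev embedding finish the proof.
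\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
By \eqref{Wy}, Lemma \ref{smooth} and interpolation, there is a fixed $a\in(0,1)$ with
\[
|F-M|_2\le C\epsilon^{1/2}G_a.
\]
In the same way, $\sup_v|F-M_\pm|/G_a\to0$ as $y\to\pm\infty$. Together with Lemma \ref{pos}, this shows that $F$ is a regular profile.

Fix $p\in(a,1)$. We show that $F\le G_p$ for small $\epsilon$. For $0<\tau\le1$ put
\[
\bar F=G_p+\tau G_{a/2},\qquad N(\tau)=\sup F/\bar F.
\]
For small $\epsilon$ we have $M_\pm\le G_p/2$ and $N(1)<1$. The function $N$ is continuous, so it suffices to exclude $N(\tau)=1$.

If $N(\tau)=1$, the supremum is attained. At such a point $G_p\le F\le G_p/2+C\epsilon^{1/2}$, so $|v|\to\infty$ as $\epsilon\to0$, uniformly in $\tau$. Also $\p_yF=0$ there. Conservation of energy gives $F_*'F'\le\bar F_*'\bar F'\le3\bar F(v)G_{a/2}(v_*)$. By \eqref{comp} and Lemma \ref{fast}(a),(c),
\begin{align*}
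0=Q(F,F)&\le Q_{\le R}(F,\bar F)+\int_{|w|>R}B\,\bar F_*'\bar F'\\
&\le\Big(\max\big(J_R(p,0),J_R(a/2,0)\big)+CR^{-2s}+o(1)\Big)|v|^\kappa\bar F,
\end{align*}
where $o(1)\to0$ as $\epsilon\to0$ for fixed $R$. By \eqref{Jlim}, the right side is negative if $R$ is large and then $\epsilon$ is small. This is a contradiction.

Letting $\tau\to0$ gives $F\le G_p$, and so $1\le T_*\le1/p$. Since $p<1$ was arbitrary, $T_*\to1$. The limit of $\Lambda_\pm(0)$ follows from \eqref{Lambda}.
\end{proof}

\end{document}
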